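\documentclass[reqno,a4paper]{amsart}
\usepackage{hyperref}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage[left=2.5cm,right=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zb}{\overline{\Z}_+}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title[Random $G$-circulant matrices]{Random $G$-circulant matrices. A short proof of the limit theorem for the spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adamczak proved that the singular value distribution of a random convolution operator on a large finite group approaches a mixture of the mean singular value distributions of Ginibre matrices, with weights determined by the Plancherel measure. We give a short proof under the original second moment assumptions. We replace the coefficients by Gaussian ones before passing to irreducible representations, and we apply the replacement to the squared error of a spectral statistic. No truncation, moment counting or concentration of measure is needed. The companion theorem on eigenvalues in the Gaussian case is proved along the way.
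\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. A vector $x=(x_g)_{g\in G}\in\C^G$ acts on $\C^G$ by convolution,
\begin{displaymath}
(P_xv)(h)=\sum_{g\in G}x_{hg^{-1}}v(g),
\end{displaymath}
and the matrix $P_x=[x_{hg^{-1}}]_{h,g\in G}$ is called $G$-circulant. We study the normalized matrix
\begin{displaymath}
A(x)=|G|^{-1/2}P_x
\end{displaymath}
when $G$ is large and the coordinates of $x$ are independent random variables. For a square matrix $A$ we write $L^e_A$ and $L^s_A$ for the uniform probability measures on its eigenvalues and on its singular values, counted with multiplicities.

The limits of these measures were found by Meckes \cite{Meckes} for Abelian groups. For arbitrary groups, Adamczak \cite{Ad} found the limit of the singular values and, for Gaussian coefficients, of the eigenvalues. Recently Zhao \cite[Theorem 5.2]{Zhao} extended Adamczak's results to coefficients with a general covariance. The aim of this note is to give a short and elementary proof of Adamczak's theorems.

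To state them, let $\widehat G$ be a complete set of inequivalent irreducible unitary representations of $G$, and let $d_\Lambda$ be the dimension of $\Lambda\in\widehat G$. The Plancherel measure and the law of the dimension under it are the probability measures
\begin{displaymath}
\mu_G(\Lambda)=\frac{d_\Lambda^2}{|G|},\qquad \widetilde\mu_G(n)=\sum_{\Lambda\colon d_\Lambda=n}\mu_G(\Lambda).
\end{displaymath}
We regard $\widetilde\mu_G$ as a measure on the compact space $\Zb=\{1,2,\ldots\}\cup\{\infty\}$.

\begin{defi}
A standard complex Gaussian variable has density $\pi^{-1}e^{-|z|^2}$ on $\C$. A Ginibre matrix $\Gamma_n$ is an $n\times n$ matrix such that the entries of $\sqrt n\,\Gamma_n$ are independent variables of this kind. We set
\begin{displaymath}
\rho_n=\E L^s_{\Gamma_n},\qquad \theta_n=\E L^e_{\Gamma_n}.
\end{displaymath}
Further, $\rho_\infty$ is the quarter circle law, with density $\pi^{-1}\sqrt{4-s^2}$ on $[0,2]$, and $\theta_\infty$ is the uniform law on the unit disc.
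\end{defi}

The measures $\rho_n$ and $\theta_n$ have the classical densities
\begin{displaymath}
2se^{-ns^2}\sum_{l=0}^{n-1}\mathcal L_l(ns^2)^2\qquad\text{and}\qquad \frac1\pi e^{-n|z|^2}\sum_{l=0}^{n-1}\frac{n^l|z|^{2l}}{l!},
\end{displaymath}
where $\mathcal L_l$ are the Laguerre polynomials \cite{PS,BC}. They are therefore the measures defined in \cite{Ad}. The only limit theorems we borrow from random matrix theory are the Gaussian cases of the Marchenko--Pastur theorem and of the circular law (see \cite{MP} and \cite[Sections 2 and 3]{BC}): for every bounded continuous $f$,
\begin{equation}\label{eq:classical}
\int f\,dL^s_{\Gamma_n}\to\int f\,d\rho_\infty,\qquad \int f\,dL^e_{\Gamma_n}\to\int f\,d\theta_\infty\qquad\text{in probability as } n\to\infty.
\end{equation}

\begin{defi}
Fix any metric $d$ for the weak convergence of probability measures. Random probability measures $\nu_N$ converge \emph{weakly in probability} to a deterministic probability measure $\nu$ if $d(\nu_N,\nu)\to0$ in probability.
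\end{defi}

The main theorem and its uniform version are as follows.

\begin{theorem}[{\cite[Theorem 1.5]{Ad}}]\label{thm:singular}
Let $G_N$ be finite groups such that $|G_N|\to\infty$ and $\widetilde\mu_{G_N}\to\mu$ weakly on $\Zb$. Let $X^N=(X^N_g)_{g\in G_N}$ consist of independent copies of a complex random variable $\xi$ with
\begin{equation}\label{eq:moments}
\E\xi=\E\xi^2=0,\qquad \E|\xi|^2=1.
\end{equation}
Then $L^s_{A(X^N)}$ converges weakly in probability to $L^s_\infty=\sum_{n\in\Zb}\mu(n)\rho_n$.
\end{theorem}

\begin{corollary}[{\cite[Theorem 1.9]{Ad}}]\label{cor:uniform}
Fix $\xi$ satisfying \eqref{eq:moments} and $\varepsilon>0$. If $X=(X_g)_{g\in G}$ consists of independent copies of $\xi$, then
\begin{displaymath}
\p\Big(d\Big(L^s_{A(X)},\sum_n\widetilde\mu_G(n)\rho_n\Big)>\varepsilon\Big)\to0
\end{displaymath}
as $|G|\to\infty$, uniformly over finite groups $G$.
\end{corollary}

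For eigenvalues the coefficients are assumed to be Gaussian.

\begin{theorem}[{\cite[Theorem 1.10]{Ad}}]\label{thm:eigen}
In the setting of Theorem \ref{thm:singular}, let $\xi$ be a standard complex Gaussian variable. Then $L^e_{A(X^N)}$ converges weakly in probability to $L^e_\infty=\sum_{n\in\Zb}\mu(n)\theta_n$.
\end{theorem}

The proof of Theorem \ref{thm:singular} in \cite{Ad} first splits $A(X)$ into Fourier blocks, which are dependent unless $X$ is Gaussian. Small blocks are treated in pairs by the multivariate central limit theorem. Large blocks require the method of moments, Talagrand's inequality, the Meckes--Szarek concentration theorem for matrix polynomials, and a truncation controlled by the Hoffman--Wielandt inequality.

All these steps can be avoided by comparing with the Gaussian model first. The matrix $A(X)$ is a sum of $|G|$ independent terms of operator norm $|X_g|/\sqrt{|G|}$. This is the scaling of the scalar central limit theorem, and Lindeberg's proof of that theorem \cite{Lin} applies to smooth functions of $A(X)$. We apply it to the \emph{square} of the difference between a spectral statistic and its expected limit. A single Taylor expansion then transfers both the limit and the concentration from the Gaussian model, where the blocks are independent and it is enough to add their variances.

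The tools are not new. Chatterjee \cite{Ch1,Ch2} applied Lindeberg's method to nonlinear functions of resolvent traces of Wigner matrices, and the use of two bounds on the Taylor remainder to avoid third moments appears in \cite{Ch1}. Much more general comparison theorems for sums of independent random matrices are due to Brailovskaya and van Handel \cite{BvH}; see also Tropp \cite{Tropp}. The description of the Gaussian blocks is from \cite[Proposition 3.3]{Ad}, and we derive it by unitary invariance as in \cite[Lemma 7]{BKMZ}. What we need of these ideas is proved below. We have not examined the proof of Zhao's theorem, so we cannot exclude an overlap with it, and our comparison of methods refers to \cite{Ad}.

Section \ref{sec:Gaussian} treats Gaussian coefficients and proves Theorem \ref{thm:eigen}. Section \ref{sec:universality} contains the replacement argument and the proofs of Theorem \ref{thm:singular} and Corollary \ref{cor:uniform}. Section \ref{sec:remarks} comments on the scope of the method, and the Appendix records a standard fact about test functions.

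\section{The Gaussian case}\label{sec:Gaussian}

Let $U$ be the left regular representation of $G$, that is, $(U_gv)(h)=v(g^{-1}h)$. Then
\begin{equation}\label{eq:sum}
A(x)=|G|^{-1/2}\sum_{g\in G}x_gU_g.
\end{equation}
We use two basic facts about representations \cite[Chapter 2]{Serre}. First, $U$ is unitarily equivalent to the direct sum of the $\Lambda\in\widehat G$, each repeated $d_\Lambda$ times. Second, the vectors $\big(\sqrt{d_\Lambda/|G|}\,\Lambda(g)_{ij}\big)_{g\in G}$, where $\Lambda\in\widehat G$ and $i,j\le d_\Lambda$, form an orthonormal basis of $\C^G$.

\begin{prop}\label{prop:Gaussian}
Let $G_N$ and $\mu$ be as in Theorem \ref{thm:singular}, and let $Y^N=(Y^N_g)_{g\in G_N}$ consist of independent standard complex Gaussian variables. Then for every real bounded continuous function $f$,
\begin{displaymath}
\int f\,dL^s_{A(Y^N)}\to\int f\,dL^s_\infty\qquad\text{and}\qquad\int f\,dL^e_{A(Y^N)}\to\int f\,dL^e_\infty\qquad\text{in } L_2.
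\end{displaymath}
\end{prop}

\begin{proof}
We drop the index $N$ and assume $|f|\le1$. We write the proof for singular values. For eigenvalues, replace $L^s,\rho_n$ by $L^e,\theta_n$ throughout.

By the first fact above, $A(Y)$ is unitarily equivalent to the direct sum of the blocks $A_\Lambda=|G|^{-1/2}\sum_gY_g\Lambda(g)$, each repeated $d_\Lambda$ times. Hence
\begin{displaymath}
Z:=\int f\,dL^s_{A(Y)}=\sum_{\Lambda\in\widehat G}\mu_G(\Lambda)\int f\,dL^s_{A_\Lambda}.
\end{displaymath}
By the second fact, the map $Y\mapsto(\sqrt{d_\Lambda}\,(A_\Lambda)_{ij})_{\Lambda,i,j}$ is unitary. It therefore preserves the standard complex Gaussian law, so the $A_\Lambda$ are independent Ginibre matrices.

Put $a(n)=\int f\,d\rho_n$ for $n\in\Zb$, and $v(n)=\Var\big(\int f\,dL^s_{\Gamma_n}\big)\le1$ for finite $n$. By \eqref{eq:classical} and bounded convergence, $a(n)\to a(\infty)$ and $v(n)\to0$. Thus $a$ is continuous on $\Zb$, and
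\begin{equation}\label{eq:mean}
\E Z=\sum_n\widetilde\mu_G(n)a(n)\longrightarrow\sum_{n\in\Zb}\mu(n)a(n)=\int f\,dL^s_\infty.
\end{equation}
Since $\mu_G$ is a probability measure, independence gives, for every $n_0$,
\begin{displaymath}
\Var Z=\sum_\Lambda\mu_G(\Lambda)^2v(d_\Lambda)\le\max_\Lambda\mu_G(\Lambda)v(d_\Lambda)\le\frac{n_0^2}{|G|}+\sup_{n>n_0}v(n).
\end{displaymath}
Letting $N\to\infty$ and then $n_0\to\infty$, we get $\Var Z\to0$.
\end{proof}

Theorem \ref{thm:eigen} follows from this proposition and Lemma \ref{le:test}, applied to a countable dense subset of the unit ball of $C_0(\C)$.

\section{Universality of the singular value distribution}\label{sec:universality}

We use the test functions $f_k(s)=(1+s^2)^{-k}$, $k\ge1$. They are convenient because $f_k$ of a Hermitian matrix is a product of resolvents of norm at most one.

\subsection{Replacement of the coefficients}

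For a square integrable random variable $\xi$ let
\begin{displaymath}
\eta_m(\xi)=\E\,|\xi|^2\min\big(1,|\xi|/\sqrt m\big).
\end{displaymath}
By dominated convergence, $\eta_m(\xi)\to0$ as $m\to\infty$.

\begin{prop}\label{prop:replacement}
Let $G$ be a group of order $m$. For $k\ge1$ and $c\in[0,1]$ define
\begin{displaymath}
\Phi(x)=\Big(\int f_k\,dL^s_{A(x)}-c\Big)^2,\qquad x\in\C^G.
\end{displaymath}
Let $\xi$ and $\gamma$ satisfy \eqref{eq:moments}, and let $X,Y\in\C^G$ have independent coordinates distributed as $\xi$ and $\gamma$ respectively. Then
\begin{displaymath}
|\E\Phi(X)-\E\Phi(Y)|\le(4k+4)^3\big(\eta_m(\xi)+\eta_m(\gamma)\big).
\end{displaymath}
\end{prop}

\begin{proof}
The Hermitian matrix
\begin{displaymath}
H(x)=\begin{pmatrix}0&A(x)\\A(x)^\ast&0\end{pmatrix}
\end{displaymath}
depends $\R$-linearly on $x$. Its square has diagonal blocks $A(x)A(x)^\ast$ and $A(x)^\ast A(x)$ and no others, so
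\begin{equation}\label{eq:resolvents}
F(x):=\int f_k\,dL^s_{A(x)}=\frac1{2m}\tr\big[(H(x)-i)^{-k}(H(x)+i)^{-k}\big].
\end{equation}
In particular $F$ and $\Phi$ are smooth functions of the real and imaginary parts of $x$.

Fix $x\in\C^G$, $g\in G$ and $w\in\C$, and let $\delta_g$ be the $g$-th basis vector. By \eqref{eq:sum}, the matrix $V=H(w\delta_g)$ has operator norm $|w|/\sqrt m$. For real $t$, the resolvents $R_\pm=(H(x)+tV\pm i)^{-1}$ satisfy
\begin{displaymath}
\|R_\pm\|\le1,\qquad \frac{d}{dt}R_\pm=-R_\pm VR_\pm.
\end{displaymath}
The $j$-th derivative of $R_-^kR_+^k$ is therefore a signed sum of $2k(2k+1)\cdots(2k+j-1)$ products, each made of resolvents and $j$ copies of $V$. The normalized trace is bounded by the operator norm, and $|F-c|\le1$. Hence, for $0\le j\le3$, the $j$-th derivative of $t\mapsto F(x+tw\delta_g)-c$ is at most $((2k+2)\|V\|)^j$ in absolute value. By the Leibniz rule, $\psi(t)=\Phi(x+tw\delta_g)$ satisfies
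\begin{displaymath}
|\psi^{(j)}(t)|\le b^j\quad(0\le j\le3),\qquad\text{where } b=(4k+4)|w|/\sqrt m.
\end{displaymath}

Let $Q$ be the second order Taylor polynomial at $0$ of the function $w\mapsto\Phi(x+w\delta_g)$ on $\C\simeq\R^2$, so that $Q(w)=\psi(0)+\psi'(0)+\frac12\psi''(0)$. By Taylor's theorem there is $t\in(0,1)$ with
\begin{equation}\label{eq:Taylor}
|\Phi(x+w\delta_g)-Q(w)|=\tfrac12|\psi''(t)-\psi''(0)|\le\min(b^2,b^3).
\end{equation}
The polynomial $Q$ is a linear combination of $1,w,\bar w,w^2,\bar w^2,|w|^2$, so \eqref{eq:moments} gives $\E Q(\xi)=\E Q(\gamma)$. Taking expectations in \eqref{eq:Taylor}, we obtain for all $x$ and $g$
\begin{equation}\label{eq:one-step}
|\E\Phi(x+\xi\delta_g)-\E\Phi(x+\gamma\delta_g)|\le\frac{(4k+4)^3}{m}\big(\eta_m(\xi)+\eta_m(\gamma)\big).
\end{equation}
Now take $X$ and $Y$ independent, and pass from $X$ to $Y$ by changing one coordinate at a time. At each of the $m$ steps, apply \eqref{eq:one-step} conditionally on the other coordinates. Adding the $m$ bounds proves the proposition.
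\end{proof}

\subsection{Proof of Theorem \ref{thm:singular}}

Fix $k\ge1$. Apply Proposition \ref{prop:replacement} with $G=G_N$, $c=\int f_k\,dL^s_\infty$ and $\gamma$ a standard complex Gaussian variable:
\begin{displaymath}
\E\Big(\int f_k\,dL^s_{A(X^N)}-c\Big)^2\le\E\Big(\int f_k\,dL^s_{A(Y^N)}-c\Big)^2+(4k+4)^3\big(\eta_{|G_N|}(\xi)+\eta_{|G_N|}(\gamma)\big).
\end{displaymath}
The right-hand side tends to zero by Proposition \ref{prop:Gaussian}. Every function in $C_0([0,\infty))$ has the form $h\circ f_1$ with $h\in C([0,1])$ and $h(0)=0$. By the Weierstrass theorem, the functions $f_k=f_1^k$ thus span a dense subspace of $C_0([0,\infty))$, and Lemma \ref{le:test} completes the proof. \qed

\subsection{Proof of Corollary \ref{cor:uniform}}

We use the compactness argument of \cite{Ad}. If the claim fails, the probability stays bounded away from zero along some groups $G_N$ with $|G_N|\to\infty$. Since $\Zb$ is compact, we may assume that $\widetilde\mu_{G_N}$ converges weakly to some $\mu$. Then $L^s_{A(X^N)}\to L^s_\infty$ weakly in probability by Theorem \ref{thm:singular}, while $\sum_n\widetilde\mu_{G_N}(n)\rho_n\to L^s_\infty$ weakly by \eqref{eq:mean}. The triangle inequality for $d$ gives a contradiction. \qed

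\section{Further remarks}\label{sec:remarks}

\begin{enumerate}[(I)]
\item The coefficients need not be identically distributed, as anticipated in \cite[Remark 1.7]{Ad}. If they are independent and each satisfies \eqref{eq:moments}, summing \eqref{eq:one-step} gives Proposition \ref{prop:replacement} with $\eta_m(\xi)$ replaced by $m^{-1}\sum_g\eta_m(X_g)$. For every $\varepsilon>0$ this average is at most
\begin{displaymath}
\varepsilon+\frac1m\sum_{g\in G}\E|X_g|^2\,1_{\{|X_g|>\varepsilon\sqrt m\}},
\end{displaymath}
so Theorem \ref{thm:singular} holds under Lindeberg's condition.

\item The argument does not extend Theorem \ref{thm:eigen} to non-Gaussian coefficients, a question raised in \cite[Section 7]{Ad}. The usual approach would need the statistic $\int\log s\,dL^s_{A(X)-z}(s)$, and our derivative bounds do not apply to the logarithm.
\end{enumerate}

\appendix

\section{An auxiliary lemma on weak convergence in probability}

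Let $S$ be $[0,\infty)$ or $\C$, and let $C_0(S)$ be the space of real continuous functions on $S$ vanishing at infinity, with the supremum norm.

\begin{lemma}\label{le:test}
Suppose that $f_1,f_2,\ldots$ lie in the unit ball of $C_0(S)$ and span a dense subspace. Let $\nu_N$ be random probability measures on $S$, and let $\nu$ be a deterministic one. If $\int f_k\,d\nu_N\to\int f_k\,d\nu$ in probability for every $k$, then $\nu_N\to\nu$ weakly in probability.
\end{lemma}

\begin{proof}
For a probability measure $\sigma$ put $D(\sigma)=\sum_k2^{-k}|\int f_k\,d\sigma-\int f_k\,d\nu|$. If $D(\sigma_n)\to0$, then $\int f\,d\sigma_n\to\int f\,d\nu$ for all $f\in C_0(S)$. Since $\nu$ is a probability measure, this implies $\sigma_n\to\nu$ weakly. So for each $\varepsilon>0$ there is $\delta>0$ such that $D(\sigma)<\delta$ implies $d(\sigma,\nu)\le\varepsilon$. Hence $\p(d(\nu_N,\nu)>\varepsilon)\le\delta^{-1}\E D(\nu_N)$, which tends to zero by bounded convergence.
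\end{proof}

\end{document}
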